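\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,amsmath,hyperref}
\usepackage[margin=2.3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\br}{\mathbf r}
\newcommand{\bm}{\mathbf m}
\newcommand{\bs}{\mathbf s}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cB}{\mathcal B}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title[Modular representations using Taylor series and residues]{Modular representations of $\mathrm{GL}_2(\F_q)$\\ using Taylor series and residues}
\author{Claude}
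\date{Autonomous unpublished manuscript}

\begin{abstract}
Ghate and Jana described some induced mod $p$ representations of $\mathrm{GL}_2(\F_q)$ by means of twisted Dickson polynomials and twisted Serre operators. We extend their principal series theorem to arbitrary powers of the Dickson polynomials, with no congruence condition and with optimal lower bounds on the weights. We extend their explicit cuspidal isomorphism to every cuspidal representation. Both results belong to a family in which each Frobenius twist carries either a Dickson polynomial or a Serre operator. For $p$ odd, the $2^f$ cokernels lying over a regular Serre weight of dimension at least $2$ are the reductions of the $2^f$ lattices with that cosocle.
\end{abstract}
\maketitle

\section{Introduction}

Fix a prime $p$, and put $q=p^f$, $k=\overline{\F}_p$ and $G=\mathrm{GL}_2(\F_q)$. We write $V_r$ for the forms of degree $r$ in $k[X,Y]$, on which $g=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ acts by $P\mapsto P(aX+cY,bX+dY)$. For a tuple $\br=(r_j)_{j\in\Z/f}$ of non-negative integers, $V_\br=\bigotimes_jV_{r_j}^{\Fr^j}$ consists of the polynomials of degree $r_j$ in each pair of variables $X_j,Y_j$. The diagonal entries define characters $a,d$ of the upper triangular subgroup $B$, and $d^\br$ means $d^{\sum r_jp^j}$. Angle brackets around a list of operators denote the sum of their images in the multidegree at hand. Induced representations consist of functions with $F(hg)=hF(g)$, and $G$ acts on them by right translation.

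\subsection{Principal series}

Let $\theta_j=X_jY_{j-1}^p-Y_jX_{j-1}^p$, so that $g\theta_j=\det(g)^{p^j}\theta_j$, and put
\[
Q_{\br,\bm}=V_\br/\langle\theta_0^{m_0+1},\dots,\theta_{f-1}^{m_{f-1}+1}\rangle .
\]
For $f=1$, the study of these quotients begins with Glover \cite{Glo}. Ghate and Jana \cite[Theorems 1.1 and 1.3]{GJ} proved that $Q_{\br,\bm}\simeq\ind_B^G(V_\bm\otimes d^{\br-\bm})$ provided that, for all $j$,
\begin{equation}\label{GJhyp}
m_j\le p-1,\qquad p\nmid\binom{r_j}{m_j},\qquad r_j\ge(m_j+1)(q+1)-1 .
\end{equation}
For $f=1$ they also found a splitting when the second condition fails. The case $\bm=0$ has since been used to study reductions of Banach spaces \cite{GP}, and to filter higher quotients by principal series \cite{BGPV}.

We drop the first two conditions in \eqref{GJhyp} and replace the third by the optimal one. Put $t_j=x_j-x_{j-1}^p$, and define the \emph{jet module}
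\[
\cJ_{\br,\bm}=k[[x_0,\dots,x_{f-1}]]/(t_0^{m_0+1},\dots,t_{f-1}^{m_{f-1}+1}).
\]
It has dimension $\prod_j(m_j+1)$, and $\left(\begin{smallmatrix}a&b\\0&d\end{smallmatrix}\right)\in B$ acts on it by
\begin{equation}\label{jetaction}
F\longmapsto\prod_j(b^{p^j}x_j+d^{p^j})^{r_j}\cdot F\Bigl(\dots,\frac{a^{p^j}x_j}{b^{p^j}x_j+d^{p^j}},\dots\Bigr).
\end{equation}

\begin{theorem}\label{ps}
Let $\bm$ be arbitrary, and suppose that
\begin{equation}\label{bound}
r_j\ge m_j+p(m_{j+1}+1)\quad\text{for all }j\in\Z/f.
\end{equation}
Then Taylor expansion, $\psi_P(g)=(gP)(x_0,1;\dots;x_{f-1},1)$, induces an isomorphism
\[
\psi:Q_{\br,\bm}\xrightarrow{\ \sim\ }\ind_B^G\cJ_{\br,\bm}.
\]
None of the $f$ bounds in \eqref{bound} can be lowered. Moreover:
\begin{enumerate}
\item If $m_j\le p-1$ for all $j$, then $\cJ_{\br,\bm}\simeq\bigotimes_jN_j^{\Fr^j}$. Here, with $i_j\in[0,p-1]$ the residue of $r_j$ modulo $p$,
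\[
N_j=\begin{cases}V_{m_j}\otimes d^{r_j-m_j},&\text{if }p\nmid\binom{r_j}{m_j},\\[2pt]
(V_{i_j}\otimes d^{r_j-i_j})\oplus(V_{m_j-i_j-1}\otimes a^{i_j+1}d^{r_j-m_j}),&\text{if }p\mid\binom{r_j}{m_j}.\end{cases}
\]
\item If $p^e>\max_jm_j$ and $r_j\equiv m_j\bmod p^e$ for all $j$, then $\cJ_{\br,\bm}\simeq V_\bm\otimes d^{\br-\bm}$.
\end{enumerate}
\end{theorem}

For example, when $\bm=0$ the condition $r_j\ge q$ of \eqref{GJhyp} becomes $r_j\ge p$, whatever $f$ is. The use of Taylor expansions here goes back to the embedding defined with dual numbers in \cite[Lemma 4.1]{GV}. The periodicity results of \cite{GV} and \cite{GJ} now have an analogue for every $\bm$.

\begin{corollary}\label{period}
Let $p^e>\max_jm_j$, and let $\br$ and $\br'$ both satisfy \eqref{bound}. If $r_j\equiv r'_j\bmod p^e$ for all $j$ and $\sum r_jp^j\equiv\sum r'_jp^j\bmod(q-1)$, then $Q_{\br,\bm}\simeq Q_{\br',\bm}$.
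\end{corollary}

\subsection{Cuspidal case}

Let $D=X^q\frac{\partial}{\partial X}+Y^q\frac{\partial}{\partial Y}$ be Serre's operator, and let $\theta=XY^q-YX^q$. Choose $\alpha\in\F_{q^2}\setminus\F_q$, and put $z=\alpha X+Y$ and $w=\alpha^qX+Y$. The stabilizer of the line $kz$ is an anisotropic torus $T$, and $T$ acts on $z$ by a character $\omega:T\simeq\F_{q^2}^\times$. Let $\Theta(\omega^r)$ be the cuspidal representation attached to the Teichm\"uller lift of $\omega^r$.

For $2\le r\le p-1$ with $r\ne\frac{q+1}2$, Reduzzi \cite{Red1} identified $V_{r+q-1}/D(V_r)$ with the reduction of a lattice in $\Theta(\omega^r)$, using the crystalline computations of \cite{HJ}. For $2\le r\le p-1$, Ghate and Jana \cite[Theorems 1.5 and 1.6]{GJ} gave an explicit isomorphism between $\ind_T^G\omega^r$ and the tensor product of this cokernel with the Steinberg module $\St=V_{q-1}$ (see Remark~\ref{compare}). This range contains fewer than $p$ of the roughly $q/2$ twist classes of cuspidal representations. We find the exact range of validity.

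\begin{theorem}\label{cusp}
Let $r\ge0$. There is an isomorphism
\[
\ind_T^G\omega^r\simeq\frac{V_{r+q-1}}{D(V_r)}\otimes\St
\]
if and only if $r\notin p\Z_{\ge0}+(q+1)\Z_{\ge0}$. In that case, write $r=r'+l(q+1)$ with $0\le r'\le q$. Then
\[
F\longmapsto\sum_{g\in T\backslash G}F(g)\,g^{-1}\bigl(\theta^lz^{r'}w^{q-1}\otimes z^{q-1}\bigr)
\]
is such an isomorphism.
\end{theorem}

Every $r$ with $1\le r\le q-1$ and $p\nmid r$ is allowed. Since $\Theta(\omega^{q+1-r})$ is a twist of $\Theta(\omega^r)$, this covers all cuspidal representations up to twist. The mere existence of an isomorphism in Theorem~\ref{cusp} can also be deduced from Brauer characters and Fakhruddin's description of $\ker D$, both found in \cite[\S3]{Red1}. As in \cite{GJ}, what matters is the formula. Ours goes in the direction opposite to theirs.

Theorem~\ref{cusp} rests on the case $n=1$ of a result about $n$ Serre operators. Fix a non-empty set $J=\{j_0<\dots<j_{n-1}\}\subset\{0,\dots,f-1\}$. Put $j_n=j_0+f$ and $q_i=p^{j_{i+1}-j_i}$, so that $\prod_iq_i=q$. The index $i$ is read modulo $n$, and we abbreviate $X_{j_i},Y_{j_i}$ to $X_i,Y_i$. Given integers $r_i$, put
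\[
D_i=X_{i-1}^{q_{i-1}}\frac{\partial}{\partial X_i}+Y_{i-1}^{q_{i-1}}\frac{\partial}{\partial Y_i},\qquad
C=\frac{\bigotimes_iV_{r_i+q_i-1}^{\Fr^{j_i}}}{\langle D_0,\dots,D_{n-1}\rangle}.
\]
The $D_i$ are $G$-linear by the chain rule. Up to sign and indexing, both they and the $\theta_j$ were introduced by Reduzzi \cite[\S3]{Red2}. We realize $\St$ as $\bigotimes_iV_{q_i-1}^{\Fr^{j_i}}$.

If $n$ is odd, choose $\alpha_0\in\F_{q^2}\setminus\F_q$ and put $\beta_0=\alpha_0^q$. If $n$ is even, choose $\alpha_0\ne\beta_0$ in $\F_q$. In both cases the rule $(\alpha_{i+1},\beta_{i+1})=(\beta_i^{q_i},\alpha_i^{q_i})$ is consistent modulo $n$. Put $z_i=\alpha_iX_i+Y_i$ and $w_i=\beta_iX_i+Y_i$. The stabilizer $T_J$ of the lines $kz_0$ and $kw_0$ is a maximal torus, which is anisotropic for $n$ odd and split for $n$ even. It acts on each $z_i$ by a character $\lambda_i$. Put $\chi=\prod_i\lambda_i^{r_i}$.

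\begin{theorem}\label{mixed}
Suppose that $1\le r_i\le q_i-1$ and $p\nmid r_i$ for all $i$. Then $\dim C=q+(-1)^n$, and the map
\[
\Phi:\ind_{T_J}^G\chi\longrightarrow C\otimes\St,\qquad
F\longmapsto\sum_{g\in T_J\backslash G}F(g)\,g^{-1}\Bigl(\prod_iz_i^{r_i}w_i^{q_i-1}\otimes\prod_iz_i^{q_i-1}\Bigr),
\]
is an isomorphism.
\end{theorem}

The maps in Theorems~\ref{cusp} and \ref{mixed} are defined over $\F_{q^2}$, and $p=2$ is allowed. No determinants have to be computed: the proof reduces to a single sum over $\F_q$, which we evaluate as a residue.

\subsection{Lattices}

The two halves of the paper fit together as follows. Let $1\le\rho_j\le p-1$ for $j\in\Z/f$, and put $\rho=\sum_{j=0}^{f-1}\rho_jp^j$ and $\delta_j=X_{j-1}^p\frac{\partial}{\partial X_j}+Y_{j-1}^p\frac{\partial}{\partial Y_j}$. For any subset $J\subset\Z/f$, define
\[
C_J=\frac{\bigotimes_jV_{\rho_j+p-1}^{\Fr^j}}{\langle\theta_j\ (j\notin J),\ \delta_j\ (j\in J)\rangle},
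\qquad\sigma=\bigotimes_j\bigl(V_{p-1-\rho_j}\otimes{\det}^{\rho_j}\bigr)^{\Fr^j}.
\]

\begin{theorem}\label{lattices}
\begin{enumerate}
\item We have $C_\emptyset\simeq\ind_B^Gd^\rho$. For $J\ne\emptyset$, $C_J$ is isomorphic to the module $C$ of Theorem~\ref{mixed} with $r_i=\sum_{j_i\le j<j_{i+1}}\rho_jp^{j-j_i}$.
\item Suppose that $p$ is odd and $\dim\sigma\ge2$. Exactly $2^f$ irreducible $\overline{\mathbb Q}_p$-representations of $G$ contain $\sigma$ in their reduction. They can be labelled $\tau_J$, for $J\subset\Z/f$, so that $C_J$ is the reduction of the lattice in $\tau_J$ with cosocle $\sigma$. The representation $\tau_J$ is cuspidal if $|J|$ is odd, and is a principal series if $|J|$ is even.
\end{enumerate}
\end{theorem}

Part (2) uses a multiplicity one theorem of Breuil and Pa\v{s}k\=unas \cite{BP}. It applies because $\sigma$ is regular, meaning that no factor of $\sigma$ is $V_{p-1}$. For the remaining modules $C$ in Theorem~\ref{mixed} we do not identify a lattice.

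\section{Principal series case}

We regard $V_\br$ as $H^0((\mathbb P^1)^f,\mathcal O(\br))$. The indicator function of a set $E$ is written $\one_E$.

\begin{lemma}\label{koszul}
Let $E\subset\Z/f$, and let $Z\subset(\mathbb P^1)^f$ be the subscheme defined by $\theta_j^{m_j+1}$ for $j\in E$. Suppose that
\[
r_j+1\ge\one_E(j)(m_j+1)+p\,\one_E(j+1)(m_{j+1}+1)\quad\text{for all }j.
\]
Then restriction induces an isomorphism $V_\br/\langle\theta_j^{m_j+1}:j\in E\rangle\simeq H^0(Z,\mathcal O(\br))$.
\end{lemma}

\begin{proof}
The equation $\theta_j=0$ says that the $j$-th coordinate is the image of the $(j-1)$-st under Frobenius. Hence $Z$ has codimension $|E|$, and the Koszul complex of its equations resolves $\mathcal O_Z(\br)$. The terms of this complex are sums of line bundles indexed by the subsets $S\subset E$. The bundle indexed by $S$ has $j$-th degree
\[
r_j-\one_S(j)(m_j+1)-p\,\one_S(j+1)(m_{j+1}+1)\ge-1 .
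\]
By the K\"unneth formula these bundles have no higher cohomology. So the resolution stays exact on global sections.
\end{proof}

For $r\ge m\ge0$, let $\cJ(r,m)=k[x]/(x^{m+1})$, with $B$ acting by $x^l\mapsto a^lx^l(bx+d)^{r-l}$.

\begin{lemma}\label{onevar}
Let $m\le p-1$, and let $i\in[0,p-1]$ be the residue of $r$ modulo $p$. If $p\nmid\binom rm$, then $\cJ(r,m)\simeq V_m\otimes d^{r-m}$. Otherwise $i<m$, and
\[
\cJ(r,m)\simeq(V_i\otimes d^{r-i})\oplus(V_{m-i-1}\otimes a^{i+1}d^{r-m}).
\]
\end{lemma}

\begin{proof}
The identity $\binom{r-l}{l'-l}\binom{r-l'}{m-l'}=\binom{r-l}{m-l}\binom{m-l}{l'-l}$ shows that
\[
x^l\longmapsto\binom{r-l}{m-l}X^lY^{m-l}
\]
is a $B$-linear map $\cJ(r,m)\to V_m\otimes d^{r-m}$. (Up to a scalar, this is the normalization used in \cite{GJ}.) If $p\nmid\binom rm$, then none of $r,r-1,\dots,r-m+1$ is divisible by $p$, so the map is bijective.

Otherwise $i<m$. For $l\le i<l'\le m$ we have $\binom{r-l}{l'-l}\equiv\binom{i-l}{l'-l}=0\bmod p$. Thus $1,x,\dots,x^i$ span a submodule, which is isomorphic to $\cJ(r,i)$. The ideal $(x^{i+1})$ is a complementary submodule, isomorphic to $a^{i+1}\otimes\cJ(r-i-1,m-i-1)$. The first case applies to both, because $r\equiv i$ and $r-i-1\equiv p-1$ modulo $p$.
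\end{proof}

\begin{proof}[Proof of Theorem~\ref{ps} and Corollary~\ref{period}]
\textbf{Isomorphism:} Take $E=\Z/f$ in Lemma~\ref{koszul}. Its hypothesis is then \eqref{bound}. The scheme $Z$ is $G$-stable. It is supported on a copy of $\mathbb P^1(\F_q)$, namely the orbit of the point $o=([0:1],\dots,[0:1])$, whose stabilizer is $B$.

Use the coordinates $x_j=X_j/Y_j$ at $o$, and trivialize $\mathcal O(\br)$ by $\prod Y_j^{r_j}$. Then $\theta_j$ becomes $t_j$. So the stalk of $\mathcal O_Z(\br)$ at $o$ is $\cJ_{\br,\bm}$, and $B$ acts on it by \eqref{jetaction}. The space $H^0(Z,\mathcal O(\br))$ is the direct sum of its stalks, which $G$ permutes transitively. Sending a section $P$ to the function $g\mapsto(\text{germ of }gP\text{ at }o)$ therefore identifies this space with $\ind_B^G\cJ_{\br,\bm}$. This map is $\psi$.

\smallskip\noindent\textbf{Optimality:} Suppose that $r_j<m_j+p(m_{j+1}+1)$ for some $j$. If $f=1$, then $\dim Q_{\br,\bm}=r_0+1<(m_0+1)(p+1)$, so $\psi$ is not bijective.

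Let $f\ge2$. For $\lambda\in k\setminus\F_q$, specialize $(X_{j+l},Y_{j+l})$ to $(\lambda^{p^l},1)$ for $1\le l\le f-1$. This sends $\theta_j$ to $X_j-\lambda^qY_j$, sends $\theta_{j+1}$ to $(\lambda Y_j-X_j)^p$, and kills the other Dickson polynomials. Hence $Q_{\br,\bm}$ maps onto the part of degree $r_j$ of
\[
k[X_j,Y_j]\big/\bigl((X_j-\lambda^qY_j)^{m_j+1},\,(X_j-\lambda Y_j)^{p(m_{j+1}+1)}\bigr).
\]
The two linear forms are independent, so this part is non-zero. By Lagrange interpolation in $X_{j+1}$, the module $Q_{\br,\bm}$ maps onto the direct sum of any $r_{j+1}+1$ such spaces. Thus $\dim Q_{\br,\bm}>r_{j+1}$. For $r_{j+1}$ large, this exceeds the dimension $(q+1)\prod_l(m_l+1)$ of the induced representation.

\smallskip\noindent\textbf{Part (1):} If all $m_j\le p-1$, then $x_{j-1}^p\in(x_{j-1}^{m_{j-1}+1})$. So the ideal generated by the $t_j^{m_j+1}$ lies in the ideal generated by the $x_j^{m_j+1}$. The two ideals have the same colength, so they are equal. Hence $\cJ_{\br,\bm}=\bigotimes_j\cJ(r_j,m_j)^{\Fr^j}$, and Lemma~\ref{onevar} applies.

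\smallskip\noindent\textbf{Part (2) and periodicity:} The $t_j$ generate the maximal ideal of $k[[x_0,\dots,x_{f-1}]]$. So $x_j^{p^e}=0$ in $\cJ_{\br,\bm}$ whenever $p^e>\max m_l$. By \eqref{jetaction}, it follows that
\begin{equation}\label{shift}
\cJ_{\br,\bm}\simeq\cJ_{\br',\bm}\otimes d^{\br-\br'}\quad\text{if }r_j\equiv r_j'\bmod p^e\text{ for all }j.
\end{equation}
This proves Corollary~\ref{period}.

Finally, consider the $B$-linear map $V_\bm\to\cJ_{\bm,\bm}$ given by $P\mapsto P(x_0,1;\dots;x_{f-1},1)$. A monomial $\prod x_j^{l_j}$ equals $\prod t_j^{l_j}$ plus terms of higher total degree in the $t_j$. So the map is unitriangular with respect to the monomial bases indexed by $0\le l_j\le m_j$. It is therefore bijective, and (2) follows from \eqref{shift} with $\br'=\bm$.
\end{proof}

\section{Cuspidal case}

We keep the notation and hypotheses of Theorem~\ref{mixed}. Set $X_i=1$ and $Y_i=y_i$, and put $s_i=r_i+q_i-1$. The numerator $W$ of $C$ has as a basis the monomials $y^b=\prod y_i^{b_i}$ with $0\le b\le\bs$, where inequalities are coordinatewise. Let $e_i$ be the standard basis of $\Z^n$, and put $h_i=q_{i-1}e_{i-1}-e_i$. The source of $D_i$ has multidegree $\bs-h_i$, and the $i$-th coordinate of this is congruent to $r_i$ modulo $p$. Hence
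\begin{equation}\label{Dmon}
D_iy^b=(r_i-b_i)\,y^b+b_i\,y^{b+h_i}\qquad(0\le b\le\bs-h_i).
\end{equation}

\subsection{A basis of the cokernel}

Let $0\le b\le\bs$. Call the coordinate $b_i$ \emph{low}, \emph{middle} or \emph{high} according as it lies in $[0,r_i-1]$, $[r_i,q_i-1]$ or $[q_i,s_i]$. Define elements of $\F_p$ by
\[
\mu_i(b)=\begin{cases}b_i,&\text{if $b_{i-1}$ is low},\\1,&\text{if $b_{i-1}$ is middle},\\b_i+1-r_i,&\text{if $b_{i-1}$ is high},\end{cases}
\qquad\mu(b)=\prod_i\mu_i(b).
\]
We call $b$ and $y^b$ \emph{null} if $\mu(b)=0$. Put
\[
S(b)=\{i:b_{i-1}\text{ is not middle}\},\qquad A(b)=\{i:b_{i-1}\text{ is high}\}.
\]
For $\nu\in\{0,1\}$, define the intervals
\[
I_i(\nu,0)=[r_i,\,q_i-1+\nu],\qquad I_i(\nu,1)=[\nu,\,r_i-1].
\]
Let $\cB$ be the set of pairs $(S,c)$, with $S\subset\Z/n$ and $c\in\Z^n$, such that $c_i\in I_i(\one_S(i),\one_S(i+1))$ for all $i$. For $A\subset S$, put $c[A]=c+\sum_{i\in A}h_i$.

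\begin{lemma}\label{comb}
\begin{enumerate}
\item Let $(S,c)\in\cB$, $A\subset S$ and $b=c[A]$. Then $0\le b\le\bs$, and
\[
\mu(b)=\prod_{i\in S\setminus A}c_i\prod_{i\in A}(c_i-r_i).
\]
If $b$ is not null, then $S=S(b)$ and $A=A(b)$.
\item Every non-null $b$ equals $c[A]$ for a unique triple $(S,c,A)$ as in (1).
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We have $b_i=c_i-\one_A(i)+q_i\one_A(i+1)$.

Suppose that $i+1\in S$. Then $c_i-\one_A(i)\in[0,r_i-1]$. So $b_i$ is high if $i+1\in A$, and low otherwise. It follows that $\mu_i(b)=c_i$ for $i\in S\setminus A$, and that $\mu_i(b)=c_i-r_i$ for $i\in A$.

Suppose that $i+1\notin S$. Then $b_i$ is middle, with two exceptions: $i\in A$ and $c_i=r_i$, or $i\in S\setminus A$ and $c_i=q_i$. In these cases $b_i$ is $r_i-1$ or $q_i$, so it still lies in $[0,s_i]$, and both sides of the formula for $\mu(b)$ vanish. If no exception occurs, then $S=S(b)$, $A=A(b)$ and $\mu_i(b)=1$ for $i\notin S$. This proves (1).

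(2) Uniqueness follows from (1). For existence, put $S=S(b)$, $A=A(b)$ and $c=b-\sum_{i\in A}h_i$. If $i+1\notin S$, then $b_i$ is middle and $c_i=b_i+\one_A(i)\in I_i(\one_S(i),0)$. If $i+1\in S$, then $c_i-\one_A(i)\in[0,r_i-1]$. As $\mu_i(b)\ne0$, this number is not $r_i-1$ when $i\in A$, and is not $0$ when $i\in S\setminus A$. So $c_i\in I_i(\one_S(i),1)$.
\end{proof}

For $(S,c)\in\cB$, put $v_{S,c}=\sum_{A\subset S}(-1)^{|A|}y^{c[A]}\in W$.

\begin{proposition}\label{basis}
The $v_{S,c}$ form a basis of $C$. Null monomials vanish in $C$, and a non-null monomial $y^{c[A]}$ is a non-zero multiple of $v_{S,c}$ in $C$.
\end{proposition}

\begin{proof}
\textbf{Upper bound:} Suppose that $\mu_i(b)=0$. By \eqref{Dmon}, $r_iy^b$ equals $D_iy^b$ if $b_{i-1}$ is low, and equals $D_iy^{b-h_i}$ if $b_{i-1}$ is high. So null monomials vanish in $C$.

Fix $(S,c)\in\cB$. For $A\subset S$ and $i\in S\setminus A$, the $(i-1)$-st coordinate of $c[A]$ is low, so \eqref{Dmon} gives
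\[
(r_i-c_i)\,y^{c[A]}+c_i\,y^{c[A\cup\{i\}]}=0\quad\text{in }C.
\]
The span of the $y^{c[A]}$ is a quotient of $\bigotimes_{i\in S}k^2$. These relations kill the vector $(r_i-c_i,c_i)$ in the $i$-th factor, and that vector is non-zero since $p\nmid r_i$. So the span has dimension at most one in $C$. By Lemma~\ref{comb}, $\dim C\le|\cB|$.

\smallskip\noindent\textbf{Lower bound:} Let $[S,c]$ denote the standard basis of $k^\cB$. Define $\pi:W\to k^\cB$ by sending null monomials to $0$, and a non-null $y^{c[A]}$ to $\mu(c[A])\,[S,c]$. We check that $\pi$ kills \eqref{Dmon}. Put $b'=b+h_i$.

If $b_i\equiv0\bmod p$, then $D_iy^b=r_iy^b$ and $b_{i-1}$ is low, so $b$ is null. If $b_i\equiv r_i\bmod p$, then $D_iy^b=r_iy^{b'}$ and $b'_{i-1}$ is high, so $b'$ is null. (For $n=1$, these two assertions use $b\ne r_0$ and $b\ne0$ respectively.)

In the remaining case $b_i\notin\{0,r_i,q_i,r_i+q_i\}$. Then $b_{i-1}$ is low, $b'_{i-1}$ is high, and every other coordinate has the same type in $b$ as in $b'$. Also $b_l\equiv b_l'\bmod p$ for $l\ne i$. Hence $\mu_l(b)=\mu_l(b')$ for $l\ne i$, while $\mu_i(b)=b_i$ and $\mu_i(b')=b_i-r_i$ are non-zero. So either $b$ and $b'$ are both null, or they belong to the same pair $(S,c)$ and $(r_i-b_i)\mu(b)+b_i\mu(b')=0$.

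Thus $\pi$ factors through $C$. By Lemma~\ref{comb}(1),
\[
\pi(v_{S,c})=\prod_{i\in S}\bigl(c_i-(c_i-r_i)\bigr)\,[S,c]=\prod_{i\in S}r_i\cdot[S,c]\ne0 .
\]
So $\pi$ induces an isomorphism $C\simeq k^\cB$, and the proposition follows.
\end{proof}

Let $H=\{\mathrm{diag}(1,d)\}\subset G$. It acts on $y^b$ by the character $d^{\wt(b)}$, where $\wt(b)=\sum_ib_ip^{j_i}\in\Z/(q-1)$ is the \emph{weight} of $b$. Since $\wt(h_i)=0$, the vector $v_{S,c}$ has weight $\wt(c)$. By uniqueness of mixed radix expansions,
\begin{equation}\label{distinct}
\text{the non-zero vectors $b$ with $0\le b_i\le q_i-1$ have pairwise distinct weights.}
\end{equation}
For $n$ even, put $c^{\rm ev}=(r_0,0,r_2,0,\dots)$ and $c^{\rm od}=(0,r_1,0,r_3,\dots)$.

\begin{lemma}\label{weights}
We have $|\cB|=q+(-1)^n$. Every weight occurs exactly once in $C$, except that for $n$ even the weights $\wt(c^{\rm ev})$ and $\wt(c^{\rm od})$ occur twice.
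\end{lemma}

\begin{proof}
Let $\zeta\in\mathbb C$ satisfy $\zeta^{q-1}=1$, and put $\zeta_i=\zeta^{p^{j_i}}$, so that $\zeta_i^{q_i}=\zeta_{i+1}$. Let $M_i$ be the $2\times2$ matrix whose $(\nu,\nu')$ entry is $\sum_{c\in I_i(\nu,\nu')}\zeta_i^c$. Then
\[
\sum_{(S,c)\in\cB}\zeta^{\wt(c)}=\operatorname{tr}(M_0\cdots M_{n-1}).
\]
If $\zeta=1$, then $M_i=\left(\begin{smallmatrix}q_i-r_i&r_i\\q_i-r_i+1&r_i-1\end{smallmatrix}\right)$. These matrices share the eigenvector $\binom11$, with eigenvalue $q_i$, and their other eigenvalue is $-1$. So the trace is $q+(-1)^n$.

If $\zeta\ne1$, then
\[
(1-\zeta_i)M_i=\zeta_i^{r_i}\begin{pmatrix}1\\1\end{pmatrix}\begin{pmatrix}1&-1\end{pmatrix}+\begin{pmatrix}1\\\zeta_i\end{pmatrix}\begin{pmatrix}-\zeta_{i+1}&1\end{pmatrix}.
\]
Expand the trace accordingly. The row vector chosen at $i$ pairs with the column vector chosen at $i+1$ to give $0$ if the two summands are of the same kind, and $1-\zeta_{i+1}$ otherwise. So only alternating choices contribute. The trace is therefore $0$ for $n$ odd, and $\zeta^{\wt(c^{\rm ev})}+\zeta^{\wt(c^{\rm od})}$ for $n$ even. Fourier inversion on $\Z/(q-1)$ finishes the proof, since these two weights are distinct by \eqref{distinct}.
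\end{proof}

\subsection{A sum over $\F_q$}

Put $\gamma_i=\alpha_i-\beta_i\ne0$. For $u\in\F_q$, put $u_i=u^{p^{j_i}}$ and $\xi_i(u)=u_i+\alpha_i$. Then
\begin{equation}\label{frob}
\gamma_i^{q_i}=-\gamma_{i+1},\qquad\xi_i(u)^{q_i}=\xi_{i+1}(u)-\gamma_{i+1}.
\end{equation}
The next lemma is a case of the classical Euler--Jacobi residue formula. We write $[\xi^a]F$ for the coefficient of $\xi^a$ in $F$.

\begin{lemma}\label{residue}
For every polynomial $F$ in $\xi_0,\dots,\xi_{n-1}$,
\[
-\sum_{u\in\F_q}F(\xi(u))=\sum_{\nu\in\Z_{\ge0}^n}\Bigl[\prod_i\xi_i^{q_i(\nu_{i+1}+1)-1}\Bigr]\Bigl(F\cdot\prod_i(\xi_i-\gamma_i)^{\nu_i}\Bigr).
\]
\end{lemma}

\begin{proof}
Put $\phi_i=\xi_i^{q_i}-\xi_{i+1}+\gamma_{i+1}$, and expand
\[
\phi_i^{-1}=\sum_{\nu\ge0}(\xi_{i+1}-\gamma_{i+1})^\nu\,\xi_i^{-q_i(\nu+1)}
\]
as a series in decreasing total degree. The right side of the lemma is the coefficient of $\prod\xi_i^{-1}$ in $F\prod\phi_i^{-1}$.

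If $\phi_i$ divides $F$, this coefficient is zero, because $\phi_i^{-1}$ is the only factor containing negative powers of $\xi_i$. The left side is then zero too, by \eqref{frob}. So we may assume that $F=\prod\xi_i^{a_i}$ with $0\le a_i\le q_i-1$.

Comparing total degrees shows that the right side is $1$ if all $a_i=q_i-1$, and is $0$ otherwise. On the left, $F(\xi(u))$ is a monic polynomial in $u_0$ of degree $\sum a_ip^{j_i-j_0}$. This degree is $q-1$ in the first case and is smaller otherwise. So the left side has the same value.
\end{proof}

\begin{lemma}\label{key}
In $C$ we have
\[
\sum_{u\in\F_q}\prod_i\xi_i(u)^{q_i-1}\bigl(y_i+\xi_i(u)\bigr)^{r_i}\bigl(y_i+\xi_i(u)-\gamma_i\bigr)^{q_i-1}
=-\sum_{(S,c)\in\cB}\gamma^{\bs-c}\,v_{S,c},
\]
where $\gamma^b=\prod_i\gamma_i^{b_i}$.
\end{lemma}

\begin{proof}
Put $G_i(\eta)=\eta^{r_i}(\eta-\gamma_i)^{q_i-1}=\sum_{a=r_i}^{s_i}\gamma_i^{s_i-a}\eta^a$. By Lemma~\ref{residue}, the left side is $-\sum_\nu\prod_iR_i(\nu_i,\nu_{i+1})$, where
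\[
R_i(\nu,\nu')=[\xi^{q_i\nu'}]\bigl((\xi-\gamma_i)^\nu G_i(y_i+\xi)\bigr).
\]

First consider a non-zero term with $N=\max_l\nu_l\ge2$. If $\nu_{i+1}=N$, then
\[
q_iN\le s_i+\nu_i\le2q_i-2+N .
\]
This forces $N=2$ and equality throughout, so $\nu_i=2$. Going round the cycle, all $\nu_i=2$, and each $R_i$ is a leading coefficient, equal to $1$. So the term is the monomial $y^0$, which is null.

Now let $\nu,\nu'\in\{0,1\}$. Since $s_i\le2q_i-2$, Lucas' theorem gives
\[
[\xi^{q_i}]G_i(y_i+\xi)=\gamma_i^{-q_i}\sum_{b=0}^{r_i-1}\gamma_i^{s_i-b}y_i^b,\qquad[\xi^{q_i-1}]G_i(y_i+\xi)=\gamma_i^{r_i}.
\]
Together with $[\xi^0]G_i(y_i+\xi)=G_i(y_i)$, this yields
\[
R_i(\nu,\nu')=(-\gamma_i)^\nu\gamma_i^{-q_i\nu'}\sum_b\gamma_i^{s_i-b}y_i^b ,
\]
where $b$ runs over $[r_i,s_i]$ if $\nu'=0$, and over $[\nu,r_i-1]$ if $\nu'=1$. By \eqref{frob}, we have $\prod_i(-\gamma_i)^{\nu_i}\gamma_i^{-q_i\nu_{i+1}}=1$.

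A monomial $y^b$ can arise only from the $\nu$ for which $\nu_{i+1}=1$ exactly when $b_i$ is low. It does arise from this $\nu$, with coefficient $\gamma^{\bs-b}$, unless $b_{i-1}$ is low and $b_i=0$ for some $i$. The monomials omitted in this way are null. So the left side equals $-\sum_{0\le b\le\bs}\gamma^{\bs-b}y^b$ in $C$.

Finally, $\gamma^{h_i}=-1$ by \eqref{frob}, so $\gamma^{\bs-c[A]}=(-1)^{|A|}\gamma^{\bs-c}$. Grouping the monomials by Lemma~\ref{comb} gives the result.
\end{proof}

\subsection{The explicit isomorphisms}

\begin{proof}[Proof of Theorem~\ref{mixed}]
The dimension of $C$ is given by Proposition~\ref{basis} and Lemma~\ref{weights}. Put
\[
M=C\otimes\St,\qquad v=\prod z_i^{r_i}w_i^{q_i-1}\otimes\prod z_i^{q_i-1}\in M.
\]

\smallskip\noindent\textbf{$G$-linearity:} The semilinear map $aX_i+bY_i\mapsto a^{q_i}X_{i+1}+b^{q_i}Y_{i+1}$ commutes with $G$. It sends $z_i$ to $w_{i+1}$ and $w_i$ to $z_{i+1}$. So $T_J$ stabilizes all the lines $kz_i$ and $kw_i$, and it acts on $z_iw_i$ by $\det^{p^{j_i}}$. It therefore fixes $\prod(z_iw_i)^{q_i-1}$, and acts on $v$ by $\chi$. Hence $\Phi$ is well defined and $G$-linear, and its image is the submodule $N$ generated by $v$. The source and target of $\Phi$ both have dimension $q(q+(-1)^n)$, so it suffices to prove that $N=M$.

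\smallskip\noindent\textbf{Coinvariants:} The group $U$ of matrices $\mathsf n(u)=\left(\begin{smallmatrix}1&u\\0&1\end{smallmatrix}\right)$ acts by $y_i\mapsto y_i+u_i$. For $Q\in\St$, let $Q(u)$ be its value at $y_i=u_i$. This identifies $\St$ with the space of all functions on $\F_q$. Define
\[
\Lambda:M\to C,\qquad\Lambda(P\otimes Q)=\sum_{u\in\F_q}Q(u)\,\mathsf n(u)P .
\]
This map is $U$-invariant, and it is $H$-linear because $\mathsf n(u)\,\mathrm{diag}(1,d)=\mathrm{diag}(1,d)\,\mathsf n(du)$.

Let $Q_0$ be the indicator function of $0$. Then $M=\bigoplus_u\mathsf n(u)(C\otimes Q_0)$ and $\Lambda(P\otimes Q_0)=P$. So $\Lambda$ identifies $C$ with the $U$-coinvariants of $M$. The augmentation ideal of $k[U]$ is nilpotent, so by Nakayama's lemma it suffices to prove that $\Lambda(N)=C$.

\smallskip\noindent\textbf{Surjectivity:} The vector $\Lambda(v)$ is the left side of Lemma~\ref{key}. So it has a non-zero coefficient at every basis vector $v_{S,c}$. The space $\Lambda(N)$ is $H$-stable and $|H|$ is prime to $p$, so $\Lambda(N)$ contains every weight component of $\Lambda(v)$. By Lemma~\ref{weights}, this finishes the proof for $n$ odd.

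For $n$ even, it remains to treat the two weight spaces of dimension two. Some element of $G$ carries the lines $kz_0,kw_0$ to $kX_0,kY_0$. It carries $v$ to a non-zero multiple of
\begin{equation}\label{vprime}
v'=\prod_{i\text{ even}}y_i^{q_i-1}\prod_{i\text{ odd}}y_i^{r_i}\otimes\prod_{i\text{ odd}}y_i^{q_i-1}.
\end{equation}
We have
\[
\Lambda(v')=\sum_u\prod_{i\text{ even}}(y_i+u_i)^{q_i-1}\prod_{i\text{ odd}}(y_i+u_i)^{r_i}u_i^{q_i-1}.
\]
Only monomials $y^b$ with all $b_i\le q_i-1$ occur here. The coefficient of $y^b$ is a multiple of a power sum over $\F_q$ whose exponent is congruent to $\wt(c^{\rm od})-\wt(b)$ modulo $q-1$. By \eqref{distinct}, only $b=c^{\rm od}$ and the null vector $b=0$ can contribute. The coefficient of $y^{c^{\rm od}}$ is $\sum_uu_0^{q-1}=-1$. So $\Lambda(v')=-y^{c^{\rm od}}$ in $C$.

Now $\mu(c^{\rm od})=\prod_{i\text{ odd}}r_i\ne0$. By Proposition~\ref{basis}, $\Lambda(v')$ is a non-zero multiple of one of the two basis vectors of weight $\wt(c^{\rm od})$. The component of $\Lambda(v)$ of this weight involves both basis vectors. Hence $\Lambda(N)$ contains the whole weight space. Carrying $kz_0,kw_0$ to $kY_0,kX_0$ instead treats $\wt(c^{\rm ev})$ in the same way.
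\end{proof}

\begin{proof}[Proof of Theorem~\ref{cusp}]
Note that $D\theta=0$. If $r=ap+b(q+1)$ with $a,b\ge0$, then $D$ kills $X^{ap}\theta^b\in V_r$. The cokernel then has dimension greater than $q-1$, so there is no isomorphism.

Otherwise, none of the numbers $r'+i(q+1)$ with $0\le i\le l$ is divisible by $p$. In particular $1\le r'\le q-1$, and Theorem~\ref{mixed} with $J=\{0\}$ settles the case $l=0$.

Let $s=r'+i(q+1)$ with $1\le i\le l$. Evaluation at the non-zero points of $\F_q^2$ identifies both $V_s/\theta V_{s-q-1}$ and $V_{s+q-1}/\theta V_{s-2}$ with $\ind_B^Gd^s$. By Euler's identity, $D$ induces multiplication by $s\ne0$ between them. By the snake lemma, multiplication by $\theta$ is an isomorphism
\[
{\det}\otimes\frac{V_{s-2}}{D(V_{s-q-1})}\xrightarrow{\ \sim\ }\frac{V_{s+q-1}}{D(V_s)} .
\]
Since $\det|_T=\omega^{q+1}$, the theorem follows by induction on $l$.
\end{proof}

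\begin{remark}\label{compare}
Theorem 1.6 of \cite{GJ} is stated for a quotient of $V_{r+p-1}\otimes\bigotimes_{j\ge1}V_{p-1}^{\Fr^j}$ by $f$ operators, where $2\le r\le p-1$. The substitution $(X_j,Y_j)\mapsto(X^{p^j},Y^{p^j})$ maps this tensor product onto $V_{r+q-1}$. It turns the first of those operators into $D$. It kills the images of the others, by Euler's identity in degree $p$. Their quotient has dimension $q-1$, so it is $V_{r+q-1}/D(V_r)$. Thus their theorem concerns the case $2\le r\le p-1$ of Theorem~\ref{cusp}.
\end{remark}

\section{Lattices}

Call a module \emph{multiplicity free} if its Jordan--H\"older factors are pairwise non-isomorphic. Let $p$ be odd. Let $\tau$ be an irreducible cuspidal or principal series representation of $G$ over $\overline{\mathbb Q}_p$. We use the following known results.

\begin{enumerate}
\item[(a)] If $\tau$ is attached to a character $\tilde\chi$ of a maximal torus $T'$, then the tensor product of $\tau$ with the Steinberg representation is $\mathrm{Ind}_{T'}^G\tilde\chi$ \cite[Proposition 7.3]{DL}. If $\tau$ is cuspidal, then $\tau|_{T'}$ is multiplicity free, as one reads off from the character table.
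\item[(b)] The reduction of $\tau$ is multiplicity free. Each of its constituents is the cosocle of the reduction of a lattice in $\tau$, and this lattice is unique up to homothety \cite[Lemmas 3.1.1 and 4.1.1]{EGS}.
\item[(c)] Let $\sigma$ be a regular weight of dimension at least $2$. Its projective cover $P_\sigma$ has dimension $2^fq$, and has a largest multiplicity free quotient. This is dual to \cite[Proposition 3.6 and Corollary 3.11]{BP}; see \cite[\S2]{HW} for the statement in terms of injective envelopes and for the dimension.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{lattices}]
\textbf{Part (1):} Since $\rho_j+p-1\ge p$, the case $J=\emptyset$ is Theorem~\ref{ps} with $\bm=0$.

Let $J\ne\emptyset$. The equations $\theta_j=0$ for $j\notin J$ define a copy of $(\mathbb P^1)^n$ in $(\mathbb P^1)^f$. Restriction to it is the substitution
\[
\kappa:(X_j,Y_j)\longmapsto\bigl(X_{j_i}^{p^{j-j_i}},Y_{j_i}^{p^{j-j_i}}\bigr)\qquad(j_i\le j<j_{i+1}).
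\]
Apply Lemma~\ref{koszul} with $\bm=0$ and $E$ the complement of $J$. It shows that $\kappa$ maps $\bigotimes V_{\rho_j+p-1}^{\Fr^j}$ onto $W$, with kernel $\langle\theta_j:j\notin J\rangle$. It also shows that $\kappa$ maps the source of $\delta_{j_i}$ onto the source of $D_i$. Indeed, the only degree that has dropped is the one at $j_i-1$, and the lemma requires only that this degree be non-negative. Finally $\kappa\delta_{j_i}=D_i\kappa$, as one checks on the variables. Hence $C_J\simeq C$.

\smallskip\noindent\textbf{The representations $\tau_J$:} We now assume the hypotheses of (2), so that $0<\rho<q-1$. Let $O_J$ be the sum of the $\rho_jp^j$ over those $j\in[0,f-1]$ for which $|J\cap[0,j]|$ is odd. Unwinding the definition of $\chi$ gives
\[
\chi=\lambda^{O_J}\lambda'^{\,\rho-O_J},
\]
where $\lambda,\lambda'$ are the two eigenvalue characters of $T_J$, suitably ordered. For $J=\emptyset$, take the diagonal torus and $\chi=d^\rho$.

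The character $\lambda/\lambda'$ has order $q\pm1$. The base $p$ expansions of $O_J$ and $\rho-O_J$ have disjoint supports, so these two numbers are different. Thus $\chi$ differs from its Weyl conjugate, and its Teichm\"uller lift defines an irreducible representation $\tau_J$ of dimension $q+(-1)^{|J|}$.

If $\tau_J\simeq\tau_{J'}$, then $|J|\equiv|J'|\bmod2$ and $O_{J'}\in\{O_J,\rho-O_J\}$. The digit of $O_J$ at $p^{f-1}$ is non-zero exactly when $|J|$ is odd, so $O_{J'}=O_J$. All the $\rho_j$ are non-zero, so $J=J'$.

The Steinberg character does not vanish on $p$-regular elements. By Theorem~\ref{mixed} and (a), $C_J$ and $\tau_J$ therefore have the same Brauer character; for $J=\emptyset$ this is immediate. By (b), $C_J$ is multiplicity free.

\smallskip\noindent\textbf{Cosocle:} Multiplication in $k[X,Y]/(X^p,Y^p)$ pairs degrees $\rho_j+p-1$ and $p-1-\rho_j$ perfectly into $\det^{p-1}$. So the quotient of $\bigotimes V_{\rho_j+p-1}^{\Fr^j}$ by all the $X_j^p$ and $Y_j^p$ is $\sigma$. The images of $\theta_j$ and $\delta_j$ vanish in this quotient, so $C_J$ maps onto $\sigma$.

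We claim that the cosocle of $C_J$ is simple. For $J=\emptyset$ this follows from Frobenius reciprocity: as $0<\rho<q-1$, exactly one weight has its line of $U$-invariants isomorphic to $d^\rho$.

For $J\ne\emptyset$, the vector $v$ generates $C\otimes\St$, so the $T_J$-eigenvector $P=\prod z_i^{r_i}w_i^{q_i-1}$ generates $C$. Its eigencharacter therefore occurs in every simple summand of the cosocle. So it suffices to show that this character occurs only once in $C$. For $n$ odd this follows from (a). For $n$ even, conjugate $T_J$ to the diagonal torus, so that $P$ becomes the first tensor factor in \eqref{vprime}. By \eqref{distinct}, the weight of this monomial is neither $\wt(c^{\rm ev})$ nor $\wt(c^{\rm od})$, and Lemma~\ref{weights} applies.

\smallskip\noindent\textbf{Isomorphism:} Let $\overline L_J$ be the reduction of the lattice in $\tau_J$ with cosocle $\sigma$. Both $C_J$ and $\overline L_J$ are multiplicity free with cosocle $\sigma$. So both are quotients of the largest multiplicity free quotient of $P_\sigma$, which exists by (c). A quotient of a multiplicity free module is determined by its Jordan--H\"older factors. Hence $C_J\simeq\overline L_J$.

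Finally, $\sum_J\dim\tau_J=2^fq=\dim P_\sigma$. By Brauer reciprocity, no other irreducible representation contains $\sigma$ in its reduction.
\end{proof}

\end{document}
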